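\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\pv}[1]{\mathbf{#1}}
\newcommand{\mal}{\mathbin{\textcircled{\scriptsize$m$}}}
\newcommand{\LHV}{\pv{LH}\mal\pv V}
\newcommand{\gR}{\mathrel{\mathcal R}}
\newcommand{\gL}{\mathrel{\mathcal L}}
\newcommand{\gH}{\mathrel{\mathcal H}}
\newcommand{\leJ}{\le_{\mathcal J}}
\DeclareMathOperator{\cont}{cont}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[Locality of Mal'cev products]{The operator $\pv{LH}\mal(-)$ preserves locality if and only if $\pv H$ is Fitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pv H$ be a pseudovariety of groups. We prove that $\LHV$ is local for every local pseudovariety of monoids $\pv V$ if and only if $\pv H$ is Fitting. This answers a question of Steinberg and shows that the Fitting hypothesis is necessary. The main step is the formula $\pv g(\LHV)=\pv{LH}\mal\pv{gV}$, valid whenever $\pv H$ and $\pv V$ are not both trivial. We also characterize the pairs $(\pv H,\pv V)$, with $\pv V$ local, for which $\LHV$ is local.
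\end{abstract}

\maketitle

\section{Introduction}

For a pseudovariety of monoids $\pv V$, let $\pv{gV}$ be the class of finite categories dividing a member of $\pv V$. Let $\ell\pv V$ be the class of finite categories whose local monoids lie in $\pv V$. Following Tilson \cite{Til}, $\pv V$ is \emph{local} if $\pv{gV}=\ell\pv V$; see \cite{Survey} for a recent survey.

For a pseudovariety of groups $\pv H$, the class $\pv{LH}$ consists of the finite semigroups $S$ with $eSe\in\pv H$ for all idempotents $e$. One calls $\pv H$ \emph{Fitting} if the product of two normal $\pv H$-subgroups of a finite group always lies in $\pv H$. We use the following standard pseudovarieties of monoids:
\begin{itemize}
\item $\pv I$, $\pv G$, $\pv{Sl}$: trivial monoids, groups, semilattices;
\item $\overline{\pv H}$: all subgroups lie in $\pv H$;
\item $\pv{DS}$, $\pv{DO}$: regular $\mathcal J$-classes are subsemigroups, respectively orthodox subsemigroups;
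\item $\pv{ECom}$, $\pv{EA}$: the idempotents commute, respectively generate an aperiodic submonoid.
\end{itemize}

\subsection*{Previous results}
Let $\pv V$ be local. Steinberg \cite{St} proved that the Mal'cev product $\LHV$ is local in two cases:
\begin{enumerate}
\item $\pv H$ is Fitting and $\pv V$ contains the Brandt monoid $B_2^1$;
\item $\pv H$ is non-trivial and closed under extension.
\end{enumerate}
For $\pv V=\pv{Sl}$, case (2) is due to Jones and Trotter \cite{JT}. Steinberg asked whether (2) holds for $\pv H=\pv I$ and, more generally, for every Fitting pseudovariety. Costa and Escada \cite{CE} answered the first question positively, extending Almeida's theorem \cite{AlDA} that $\pv{DA}=\pv{LI}\mal\pv{Sl}$ is local. To our knowledge the general question has remained open, for instance for nilpotent groups.

\subsection*{New results}
We answer the general question and prove the converse.

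\begin{main}\label{A}
The following are equivalent for a pseudovariety of groups $\pv H$.
\begin{enumerate}
\item $\pv H$ is Fitting.
\item $\LHV$ is local for every local pseudovariety of monoids $\pv V$.
\item $\pv{LH}\mal\pv{ECom}$ is local.
\item $\pv{LH}\mal(\pv{Sl}\vee\pv G)$ is local.
\end{enumerate}
\end{main}

So the hypothesis $B_2^1\in\pv V$ in Steinberg's theorem can be removed. The Fitting hypothesis cannot, even when $B_2^1\in\pv V$, because $B_2^1\in\pv{ECom}$.

For an individual $\pv V$, less is needed. Call $\pv H$ \emph{$\pv V$-Fitting} if $N_1N_2\in\pv H$ whenever $N_1,N_2$ are normal subgroups of a finite group $G$ with $N_i\in\pv H$ and $G/N_i\in\pv V$ for $i=1,2$.

\begin{main}\label{B}
Let $\pv H$ be a pseudovariety of groups and $\pv V$ a pseudovariety of monoids.
\begin{enumerate}
\item If $\pv V$ is local and $\pv H$ is $\pv V$-Fitting, then $\LHV$ is local.
\item If $\pv{Sl}\subseteq\pv V\subseteq\pv{EA}$ and $\LHV$ is local, then $\pv H$ is $\pv V$-Fitting.
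\end{enumerate}
\end{main}

In particular, $\LHV$ is local for \emph{every} $\pv H$ when $\pv V$ is local and aperiodic. Theorem~\ref{criterion} gives a necessary and sufficient condition for every local $\pv V\supseteq\pv{Sl}$. Corollary~\ref{DO} settles all $\pv V$ between $\pv{Sl}$ and $\pv{DO}$, local or not.

These results rest on a formula that needs neither locality nor a Fitting condition. Its right-hand side is defined in Section~\ref{prelim}.

\begin{main}\label{C}
If $\pv H$ and $\pv V$ are not both trivial, then
\[\pv g(\LHV)=\pv{LH}\mal\pv{gV}.\]
\end{main}

The difficult case of Theorem~\ref{C} is $\pv{Sl}\subseteq\pv V\subseteq\pv{DS}$. The argument of \cite{St} for this case iterates two-sided semidirect products with groups in $\pv H$, which is why it needs closure under extension. We instead construct a finite automaton, by induction on the alphabet. Its new group coordinate changes only when the least recently read letter is read again. As a result, the groups introduced at different stages of the induction never form extensions of one another.

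\subsection*{Borrowed ideas}
The case $B_2^1\in\pv V$ of Theorem~\ref{C} is the consolidation argument of \cite{Til,St}. Cutting words into factors over smaller alphabets goes back at least to \cite{KP} and is used for locality in \cite{AlDA,CE}. Our cuts are located by the latest appearance record of automata theory \cite{GH}. Section~\ref{cong} adapts the generalized group mapping congruences of Krohn, Rhodes and Tilson (see \cite[Chapter~4]{RS}) and their use in \cite{St}.

\section{Preliminaries}\label{prelim}

Monoids and categories are finite, except for free monoids. Arrows are composed from left to right, and $C_c$ is the local monoid of $C$ at the object $c$. Monoids are one-object categories. For an idempotent arrow $e$, let $G_e$ be the group of units of the monoid $eCe$.

Let $C^0$ be the semigroup formed by the arrows of $C$ and a new zero, with undefined products equal to zero. Green's relations on $C$ are those of $C^0$. We use Green's lemma and stability: if $rs$ is $\mathcal J$-equivalent to $r$ then $rs\gR r$, and dually.

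A \emph{quotient functor} is bijective on objects and surjective on arrows. A category $C$ \emph{divides} $D$ if $C$ is a quotient of a category that has a faithful functor to $D$. Division is transitive. The classes $\pv{gV}\subseteq\ell\pv V$ are \emph{pseudovarieties of categories}, that is, closed under division and finite products \cite{Til}.

For a functor $\varphi\colon C\to D$ and an idempotent $e$ of $C$, put
\[F_e(\varphi)=\{s\in eCe:\varphi(s)=\varphi(e)\}.\]
We call $\varphi$ an \emph{$\pv{LH}$-functor} if every $F_e(\varphi)$ is a group in $\pv H$. Equivalently, within each local monoid of $C$, every non-empty preimage of an idempotent lies in $\pv{LH}$. Non-empty subsemigroups of finite groups are subgroups. Hence a faithful functor followed by an $\pv{LH}$-functor is an $\pv{LH}$-functor.

The Mal'cev product $\LHV$ consists of the quotients of monoids having an $\pv{LH}$-functor to a member of $\pv V$. Likewise, for a pseudovariety of categories $\pv W$, we let $\pv{LH}\mal\pv W$ consist of the quotients of categories having an $\pv{LH}$-functor to a member of $\pv W$. Then
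\begin{equation}\label{chain}
\pv g(\LHV)\subseteq\pv{LH}\mal\pv{gV}\subseteq\pv{LH}\mal\ell\pv V\subseteq\ell(\LHV).
\end{equation}
The first inclusion follows from transitivity of division and the remark on faithful functors. The last follows by restricting to local monoids.

We use the following known facts.
\begin{itemize}
\item[(F1)] Non-trivial pseudovarieties of groups are local, and $\pv I$ is not \cite{Til}. More generally, every non-trivial pseudovariety of orthodox completely regular monoids is local \cite{JS}. This covers all non-trivial subpseudovarieties of $\pv{Sl}\vee\pv G$.
\item[(F2)] If $\pv{Sl}\not\subseteq\pv V$, then $\pv V\subseteq\pv G$. If $B_2^1\notin\pv V$, then $\pv V\subseteq\pv{DS}$ \cite{Mar,AlBook}.
\item[(F3)] Let $e$ be an idempotent of a monoid in $\pv{DS}$. If $x$ is a product of elements $s$ with $e\leJ s$, then $exe\in G_e$ \cite[Section~8.1]{AlBook}.
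\end{itemize}

Let $A$ be a set of arrows of $C$, regarded as an alphabet. We write $\cont(w)$ for the set of letters of $w\in A^*$. A \emph{path} over $A$ is a non-empty composable word, or the empty word together with an object. Its value in $C$ is denoted $[w]$.

A morphism $\mu\colon A^*\to M$ is \emph{separating} if coterminal paths with the same image have the same value. If $A$ is the set of all arrows and $\mu$ is separating, then $C$ divides $M$. Indeed, the triples $(c,\mu(w),c')$, with $w$ a path from $c$ to $c'$, form a category that maps faithfully to $M$ and has $C$ as a quotient.

\section{Proof of Theorem \ref{C}}

\subsection{A group coordinate on a regular $\mathcal J$-class}

\begin{lemma}\label{coord}
Let $\varphi$ be an $\pv{LH}$-functor with domain $D$, and let $J$ be a $\mathcal J$-class of $D$ containing an idempotent. There are a group $P\in\pv H$ and a map $\chi\colon J\to P$ such that the following hold for all $r\gH r'$ in $J$.
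\begin{enumerate}
\item[(a)] If $\varphi(r)=\varphi(r')$ and $\chi(r)=\chi(r')$, then $r=r'$.
\item[(b)] If $rs\in J$ and $\varphi(rs)=\varphi(r's)$, then $rs\gH r's$ and
\[\chi(r)^{-1}\chi(rs)=\chi(r')^{-1}\chi(r's).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an idempotent $e\in J$, with $\mathcal R$-class $R_e$, and let $P=F_e(\varphi)\le G_e$. The group $G_e$ acts freely on $R_e$ by left multiplication, and its orbits are the $\mathcal H$-classes in $R_e$. Choosing representatives of the $P$-orbits gives a map $\chi_e\colon R_e\to P$ with $\chi_e(gr)=g\chi_e(r)$ for $g\in P$. Moreover,
\begin{equation}\label{cancel}
g\in G_e,\quad r\in R_e,\quad\varphi(gr)=\varphi(r)\quad\Longrightarrow\quad g\in P.
\end{equation}
To see this, multiply on the right by $\varphi(v)$, where $rv=e$.

For each $\mathcal R$-class $R\subseteq J$, Green's lemma gives an arrow $u_R$ such that $r\mapsto u_Rr$ is a bijection $R\to R_e$ preserving $\mathcal L$-classes. Put $\chi(r)=\chi_e(u_Rr)$ for $r\in R$.

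Let $r\gH r'$ lie in $R$, and write $u_Rr'=gu_Rr$ with $g\in G_e$. In case (a), \eqref{cancel} gives $g\in P$. Then $\chi(r')=g\chi(r)$, so $g=e$ and $r=r'$.

In case (b), $r's\gL rs$, so $r's\in J$. By stability both arrows lie in $R$, so they are $\mathcal H$-equivalent. Since $u_Rr's=gu_Rrs$, \eqref{cancel} again gives $g\in P$. Hence $\chi(r')=g\chi(r)$ and $\chi(r's)=g\chi(rs)$, and the formula follows.
\end{proof}

\subsection{The main construction}
Fix an $\pv{LH}$-functor $\varphi\colon C\to T$, where $T$ is a monoid in $\pv{DS}$. For a set $A$ of arrows of $C$, let $\beta\colon A^*\to T$ be the morphism with $\beta(a)=\varphi(a)$ for $a\in A$. Thus $\beta(w)=\varphi([w])$ for every path $w$. For $B\subseteq A$ and an idempotent $\varepsilon\in T$, put
\[S(B,\varepsilon)=\{w\in B^*:\cont(w)=B,\ \beta(w)=\varepsilon\}.\]
This set is closed under concatenation. Call a morphism $\mu\colon A^*\to M$ \emph{admissible} if every non-empty $S(B,\varepsilon)$ has image in $\pv{LH}$.

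\begin{prop}\label{key}
For every set $A$ of arrows of $C$ there is an admissible separating morphism from $A^*$ to a finite monoid.
\end{prop}

\begin{proof}
We use induction on $|A|$, the case $A=\emptyset$ being trivial. For each $a\in A$, choose an admissible separating morphism
\[\mu_a\colon(A\setminus\{a\})^*\to M_a.\]
We may assume that $\mu_a(u)$ determines whether $u$ is empty and, if not, its first letter. Indeed, the morphism recording this information sends each non-empty $S(B,\varepsilon)$ onto a left zero semigroup. It is therefore admissible, and we can take its product with $\mu_a$. Consequently:
\begin{itemize}
\item[$(*)$] two paths over $A\setminus\{a\}$ with the same terminal object and the same image under $\mu_a$ have the same value.
\end{itemize}

\medskip\noindent\emph{Step 1: cutting words into blocks.}
A \emph{list} is a linear ordering of $A$. A letter $a$ acts on a list $\lambda$ by moving $a$ to the front; call the result $\lambda a$. Let $o(\lambda)$ be the last entry of $\lambda$. When a word is read starting from some list, an occurrence of a letter is a \emph{cut} if that letter is last in the list just before it is read. We record three properties.
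\begin{itemize}
\item[(L1)] The list $\lambda w$ begins with the letters of $w$, ordered by their last occurrences, most recent first. The other letters follow in their order in $\lambda$.
\item[(L2)] The last entry does not change until it is read. So a word containing every letter produces a cut from any list.
\end{itemize}
By (L2), the cuts factor a word $w$ read from $\lambda$ as
\[w=b_1\cdots b_tu,\qquad b_i=u_ia_i,\]
where $a_i$ is the $i$th cut, $a_i\notin\cont(u_i)$ and $o(\lambda w)\notin\cont(u)$. The $b_i$ are the \emph{blocks} of $w$.
\begin{itemize}
\item[(L3)] Any $|A|$ consecutive blocks together contain every letter.
\end{itemize}
Indeed, as long as $a$ is not read, the number of entries behind $a$ never increases, and it drops by one at each cut. This number is at most $|A|-1$.

Let $\Sigma=\{(a,m):a\in A,\ m\in M_a\}$. The \emph{symbol} of the block $u_ia_i$ is $\sigma_i=(a_i,\mu_{a_i}(u_i))$. By $(*)$, two blocks that are paths and have the same symbol have the same value.

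\medskip\noindent\emph{Step 2: paths with many blocks.}
Let $D$ be the subcategory of $C$ generated by $A$, whose objects are the endpoints of the arrows in $A$. From now on Green's relations refer to $D$. Let $J$ be the set of arrows of $D$ that are $\mathcal J$-below every arrow of $D$. It is empty or a $\mathcal J$-class, and it is closed under composition on either side with arrows of $D$.

By Ramsey's theorem there is $h\ge1$ such that every path $w_1\cdots w_h$ has a factor $w_{i+1}\cdots w_j$, with $i<j$, whose value is idempotent. (Colour $\{i,j\}$ by that value and take a monochromatic triangle.) Put $k=h|A|$.

\emph{Claim. If a path $w$ is a product of $k$ consecutive blocks, then $[w]\in J$ and $J$ contains an idempotent.}

By (L3), $w$ has a factor $f$ with $\cont(f)=A$ and $e=[f]$ idempotent. The closed path $f$ visits every object of $D$. So for each arrow $s$ of $D$ there is a closed path $x$ over $A$, with the same base as $f$, such that $[x]\leJ s$. Every letter of $x$ occurs in $f$, so (F3) gives $\beta(fxf)\in G_{\varphi(e)}$. Hence a power of $e[x]e$ lies in the group $F_e(\varphi)$, and a further power equals $e$. Thus $e\leJ s$. This shows that $e\in J$, and therefore $[w]\in J$. The claim is proved.

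If $J$ contains an idempotent, take $P$ and $\chi$ from Lemma~\ref{coord}, applied to $\varphi|_D$. Otherwise no path has $k$ or more blocks, and we let $P$ be trivial.

\medskip\noindent\emph{Step 3: the increments of $\chi$.}
Identify two words over $\Sigma$ if they are equal, or if both have length at least $k$ and they have the same prefix and the same suffix of length $k$. This is a congruence of finite index. Let $\zeta\colon\Sigma^*\to Z$ be the quotient morphism.

Fix a list $\lambda_0$. For a path read from $\lambda_0$, with blocks $b_i$ and symbols $\sigma_i$, put
\[r_i=[b_1\cdots b_i],\qquad z_i=\zeta(\sigma_1\cdots\sigma_i),\qquad
\chi_i=\begin{cases}1&\text{if }0\le i<k,\\ \chi(r_i)&\text{if }i\ge k.\end{cases}\]
We use primes for the data of a second path. Then
\begin{equation}\label{Hrel}
z_i=z'_j\ \text{ and }\ i\ge k\quad\Longrightarrow\quad j\ge k\ \text{ and }\ r_i\gH r'_j.
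\end{equation}
Indeed, symbols determine the values of blocks, so the claim and stability give
\[r_i\gR r_k=r'_k\gR r'_j,\qquad
r_i\gL[b_{i-k+1}\cdots b_i]=[b'_{j-k+1}\cdots b'_j]\gL r'_j.\]

We show that there is a function $\delta\colon Z\times T\times\Sigma\to P$ such that
\begin{equation}\label{delta}
\delta\bigl(z_{i-1},\varphi(r_i),\sigma_i\bigr)=\chi_{i-1}^{-1}\chi_i
\end{equation}
for every path and each of its blocks $b_i$. Suppose that
\[(z_{i-1},\varphi(r_i),\sigma_i)=(z'_{j-1},\varphi(r'_j),\sigma'_j).\]
If $i-1<k$, then $\sigma_1\cdots\sigma_i=\sigma'_1\cdots\sigma'_j$, so the two right-hand sides of \eqref{delta} agree. If $i-1\ge k$, they agree by \eqref{Hrel} and Lemma~\ref{coord}(b), applied to $r_{i-1}$, $r'_{j-1}$ and $s=[b_i]=[b'_j]$. So \eqref{delta} is consistent. On all remaining triples, set $\delta=1$.

\medskip\noindent\emph{Step 4: the automaton.}
The states are all tuples $(\lambda,m,z,n,g)$ with $\lambda$ a list, $m\in M_{o(\lambda)}$, $z\in Z$, $n\in T$ and $g\in P$. A letter $a$ sends this state to
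\[
\begin{cases}
\bigl(\lambda a,\ m\,\mu_{o(\lambda)}(a),\ z,\ n\beta(a),\ g\bigr)&\text{if }a\ne o(\lambda),\\[2pt]
\bigl(\lambda a,\ 1,\ z\,\zeta(\sigma),\ n\beta(a),\ g\,\delta(z,n\beta(a),\sigma)\bigr)&\text{if }a=o(\lambda),
\end{cases}
\]
where $\sigma=(a,m)$ in the second case. All words act, whether or not they are paths. Let $\mu$ be the morphism from $A^*$ onto the transition monoid of this automaton.

\medskip\noindent\emph{Step 5: $\mu$ is separating.}
By \eqref{delta}, a path $w=b_1\cdots b_tu$ sends $(\lambda_0,1,1,1,1)$ to
\[\bigl(\lambda_0w,\ \mu_{o(\lambda_0w)}(u),\ z_t,\ \beta(w),\ \chi_t\bigr).\]
Let $w'=b'_1\cdots b'_{t'}u'$ be a path coterminal with $w$, with $\mu(w')=\mu(w)$. It leads to the same state. By $(*)$, $[u]=[u']$; call this arrow $s$.

If $t<k$, the two symbol sequences coincide, so $[w]=[w']$. If $t\ge k$, put $r=r_t$ and $r'=r'_{t'}$. Then $r\gH r'$ by \eqref{Hrel}. The last two coordinates give $\varphi(rs)=\varphi(r's)$ and $\chi(r)=\chi(r')$. By Lemma~\ref{coord}(b), $rs\gH r's$ and $\chi(rs)=\chi(r's)$. By Lemma~\ref{coord}(a), $[w]=rs=r's=[w']$.

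\medskip\noindent\emph{Step 6: $\mu$ is admissible.}
Let $S=S(B,\varepsilon)$, and let $f\in S$ have idempotent image under $\mu$. We must show that $\mu(fSf)\in\pv H$. It suffices to find a homomorphism $\eta$ from the semigroup $fSf$ to a group in $\pv H$ such that $\eta(x)$ determines $\mu(x)$. Then $\mu(fSf)$ is a quotient of the subgroup $\eta(fSf)$.

Replacing $f$ by a power does not change $\mu(fSf)$. So we may assume that $\mu_a(f)$ is idempotent for all $a\in A\setminus B$. Let $Q$ be the set of states of the form $p\cdot f$. These states are fixed by $f$. For $x\in fSf$ we have $\mu(x)=\mu(fx)=\mu(xf)$, so $\mu(x)$ is determined by its restriction to $Q$.

Let $q=(\lambda,m,z,n,g)\in Q$ and $x\in fSf$. Since $x$ ends in $f$ and has the same letters as $f$, (L1) gives $\lambda x=\lambda f=\lambda$. Also $n\beta(x)=n\beta(f)=n$.

\emph{Case $B\ne A$.} By (L1), the letter $a=o(\lambda)$ is not in $B$. Reading $x$ from $q$ therefore produces no cut, and
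\[q\cdot x=(\lambda,\ m\mu_a(x),\ z,\ n,\ g).\]
So we may take $\eta(x)=(\mu_a(x))_{a\in A\setminus B}$. Its values lie in $\prod_{a\in A\setminus B}\mu_a(fSf)$, which is a group in $\pv H$ because each $\mu_a$ is admissible.

\emph{Case $B=A$.} Both $q$ and $q\cdot x$ are fixed by $f^{k+1}$, and they have the same list. Read $f^{k+1}$ from each of them. The cuts occur at the same positions, and by (L2) there are at least $k+1$ of them. The first cut resets the second coordinate, so from then on the two runs have the same second coordinate. In particular they produce the same last $k$ symbols.

Hence $q$ and $q\cdot x$ have the same second coordinate. Their third coordinates are classes of words of length at least $k$ with the same suffix of length $k$. The third coordinate of $q\cdot x$ is a right multiple of $z$, so the prefixes of length $k$ agree as well. Therefore
\[q\cdot x=(\lambda,\ m,\ z,\ n,\ g\,\eta_q(x))\]
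for some $\eta_q(x)\in P$. The transitions commute with left multiplication of the last coordinate by elements of $P$. It follows that $\eta_q(xy)=\eta_q(x)\eta_q(y)$. So we may take $\eta=(\eta_q)_{q\in Q}$, with values in $P^Q\in\pv H$.
\end{proof}

\subsection{Conclusion of the proof}
By \eqref{chain}, we must show that $\pv{LH}\mal\pv{gV}\subseteq\pv g(\LHV)$. It suffices to treat a category $C'$ with an $\pv{LH}$-functor $\varphi'\colon C'\to D$, where $D\in\pv{gV}$.

Choose a quotient functor $\pi\colon E\to D$ and a faithful functor $\psi\colon E\to T$ with $T\in\pv V$. Let $C$ have the objects of $C'$ and, as arrows, the pairs $(s,t)$ with $\varphi'(s)=\pi(t)$. Then $C'$ is a quotient of $C$. Define $\varphi\colon C\to T$ by $\varphi(s,t)=\psi(t)$. Since $\psi$ is faithful, $F_{(e,f)}(\varphi)=F_e(\varphi')\times\{f\}$ for each idempotent $(e,f)$. So $\varphi$ is an $\pv{LH}$-functor.

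It remains to show that $C\in\pv g(\LHV)$. Let $A$ be the set of all arrows of $C$. By (F2) there are three cases.

\emph{Case $\pv V\subseteq\pv G$.} Suppose a monoid has an $\pv{LH}$-functor $\gamma$ to a group. All its idempotents lie in the group $F_1(\gamma)$, so it is a group. Thus $\LHV$ is a pseudovariety of groups. It contains $\pv H$ and $\pv V$, so it is non-trivial, and hence local by (F1). Now use \eqref{chain}.

\emph{Case $B_2^1\in\pv V$.} Let $M$ be obtained by adjoining a new identity to the subsemigroup
\[\{(s,\varphi(s)):s\in A\}\cup(\{0\}\times T)\]
of $C^0\times T$. The morphism $A^*\to M$ given by $s\mapsto(s,\varphi(s))$ is separating, so $C$ divides $M$.

Let $Y$ be the aperiodic Brandt semigroup indexed by the objects of $C$, with a new identity adjoined. Then $Y\in\pv V$, because $B_{2^j}$ is a Rees quotient of $(B_2)^j$ for all $j$. Replacing each arrow by its pair of endpoints defines a morphism $M\to Y\times T$. A non-empty preimage of an idempotent is either a singleton or isomorphic to the preimage of an idempotent under some $\varphi|_{C_c}$. Hence $M\in\LHV$.

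\emph{Case $\pv{Sl}\subseteq\pv V\subseteq\pv{DS}$.} Take $\mu$ from Proposition~\ref{key}, and let $M$ be the image of the separating morphism
\[w\mapsto(\mu(w),\cont(w),\beta(w)).\]
Then $C$ divides $M$. By admissibility, the projection from $M$ to $(2^A,\cup)\times T\in\pv V$ is an $\pv{LH}$-functor. Hence $M\in\LHV$. \qed

\medskip
The excluded case is a true exception: $\pv{LI}\mal\pv I=\pv I$, whereas $\pv{LI}\mal\pv{gI}=\ell\pv I\ne\pv{gI}$.

\section{A membership test}\label{cong}

Let $e$ be an idempotent of a category $C$, and let $N\trianglelefteq G_e$. For $s\in eCe$, put $\kappa(s)=Ns$ if $s\in G_e$, and $\kappa(s)=0$ otherwise. For coterminal arrows $s,t$, define
\[s\equiv_{e,N}t\iff\kappa(exsye)=\kappa(extye)\ \text{ whenever these products are defined.}\]
This is a congruence on $C$. It grows with $N$, and $\equiv_{e,N\cap N'}$ is the intersection of $\equiv_{e,N}$ and $\equiv_{e,N'}$. Its restriction to $G_e$ is congruence modulo $N$, since a product in the finite monoid $eCe$ is a unit only if all its factors are. We write $C/(e,N)$ for the quotient category.

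For monoids and Fitting $\pv H$, the next result is the theorem of Rhodes and Tilson used in \cite{St}. We need it for categories and arbitrary $\pv H$.

\begin{prop}\label{test}
Let $\pv W$ be a pseudovariety of categories. Then $C\in\pv{LH}\mal\pv W$ if and only if, for each idempotent $e$ of $C$, there is $N_e\trianglelefteq G_e$ with $N_e\in\pv H$ and $C/(e,N_e)\in\pv W$. The same holds for monoids and a pseudovariety of monoids $\pv W$.
\end{prop}

\begin{proof}
Given the $N_e$, the natural functor $\varphi\colon C\to\prod_eC/(e,N_e)$ satisfies $F_e(\varphi)\subseteq N_e$ for all $e$. So it is an $\pv{LH}$-functor.

Conversely, let $\pi\colon E\to C$ be a quotient functor and $\varphi\colon E\to D$ an $\pv{LH}$-functor with $D\in\pv W$. Choose an idempotent $f$ in the minimal ideal of the semigroup $U=\pi^{-1}(G_e)$. Then $\pi(f)=e$, and $G'=fUf$ is a group with $\pi(G')=G_e$. The group $F=F_f(\varphi)$ has identity $f$, so $\pi(F)\subseteq G_e$ and $F\subseteq G'$. Thus $F$ is the kernel of $\varphi|_{G'}$. Hence $N=\pi(F)$ is normal in $G_e$ and lies in $\pv H$.

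Let $s,t$ be coterminal arrows of $E$ with $\varphi(s)=\varphi(t)$. Suppose $g=fxsyf$ is defined and $\pi(g)\in G_e$. Then $g\in G'$, and $g'=fxtyf$ satisfies $g'g^{-1}\in F$. So $\pi(g')\in N\pi(g)$. By symmetry in $s$ and $t$, we get $\pi(s)\equiv_{e,N}\pi(t)$. Thus $C/(e,N)$ is a quotient of $E/\ker\varphi$, which maps faithfully to $D$. Hence $C/(e,N)\in\pv W$.

The proof for monoids is identical.
\end{proof}

\begin{lemma}\label{transfer}
Let $e$ be an idempotent of $C$, let $N\trianglelefteq G_e$, and let $c$ be an object.
\begin{enumerate}
\item[(a)] Suppose $xy=e$, $ex=x$ and $ye=y$. Then $f=yx$ is idempotent, $\theta(g)=ygx$ defines an isomorphism $G_e\to G_f$, and ${\equiv_{e,N}}={\equiv_{f,\theta(N)}}$.
\item[(b)] If $e\in C_c$, the local monoid of $C/(e,N)$ at $c$ is $C_c/(e,N)$.
\item[(c)] If the local monoid of $C/(e,N)$ at $c$ is non-trivial, there are $x,y$ as in (a) with $yx\in C_c$.
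\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $f^2=yex=f$. The map $\theta(s)=ysx$ is an isomorphism $eCe\to fCf$ with inverse $s\mapsto xsy$. The identity $fusvf=\theta\bigl(e(xu)s(vy)e\bigr)$ gives ${\equiv_{e,N}}\subseteq{\equiv_{f,\theta(N)}}$. The reverse inclusion is symmetric.

(b) If $e,s\in C_c$ and $exsye$ is defined, then $x,y\in C_c$.

(c) Some product $g=eusve$ with $s\in C_c$ must lie in $G_e$. Take $x=eus$ and $y=veg^{-1}$.
\end{proof}

\section{Locality}

Fix $\pv H$ and $\pv V$. Let $M\in\LHV$ and let $e\in M$ be idempotent. The subgroups $N\trianglelefteq G_e$ with $M/(e,N)\in\pv V$ are closed under intersection. By Proposition~\ref{test}, one of them lies in $\pv H$. So there is a least one, denoted $\rho(M,e)$, and
\begin{equation}\label{res}
\rho(M,e)\in\pv H,\qquad G_e/\rho(M,e)\in\pv V.
\end{equation}

A \emph{residual} of a finite group $G$ is the image of some $\rho(M,e)$, with $M\in\LHV$, under an isomorphism $G_e\to G$. Let $R(G)$ be the product of all residuals of $G$, taken to be trivial if there are none. It is a normal subgroup, and every isomorphism $G\to G'$ carries $R(G)$ onto $R(G')$.

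\begin{thm}\label{criterion}
Consider the condition
\begin{equation}\tag{R}\label{R}
R(G)\in\pv H\quad\text{for every finite group }G.
\end{equation}
\begin{enumerate}
\item If $\pv V$ is local and \eqref{R} holds, then $\LHV$ is local.
\item If $\pv{Sl}\subseteq\pv V$ and $\LHV$ is local, then \eqref{R} holds.
\end{enumerate}
\end{thm}

A local $\pv V$ not containing $\pv{Sl}$ is a non-trivial pseudovariety of groups. We saw in the proof of Theorem~\ref{C} that $\LHV$ is then always local. So every local $\pv V$ is accounted for.

\begin{proof}
(1) Let $C\in\ell(\LHV)$, let $e$ be an idempotent of $C$, and put $N=R(G_e)\in\pv H$. By Lemma~\ref{transfer}, the local monoid of $C/(e,N)$ at an object $c$ is either trivial or equal to $C_c/(f,R(G_f))$ for an idempotent $f\in C_c$. Since $\rho(C_c,f)\le R(G_f)$, it lies in $\pv V$. Hence $C/(e,N)\in\ell\pv V=\pv{gV}$. By Proposition~\ref{test}, $C\in\pv{LH}\mal\pv{gV}$. As $\pv V\ne\pv I$, Theorem~\ref{C} gives $C\in\pv g(\LHV)$.

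(2) Let $N_1,\dots,N_r$ be the residuals of $G$; we may assume $r\ge1$. Write $N_i=\rho(M_i,e_i)$, where $M_i\in\LHV$ and $G_{e_i}$ is identified with $G$. We glue the $M_i$ along $G$ to form a category.

Let $R_i$ be the $\mathcal R$-class of $e_i$ in $M_i$, and let $X_i=R_i\sqcup\{0\}$. The group $G$ acts on $X_i$ by left multiplication, fixing $0$. Each $s\in M_i$ defines a map $\bar s\colon X_i\to X_i$, written on the right. It sends $x\in R_i$ to $xs$ if $xs\in R_i$, and all other points to $0$. For $a\in M_i$ and $b\in X_j$, define $\langle a,b\rangle\colon X_i\to X_j$ by
\[x\,\langle a,b\rangle=\begin{cases}(xae_i)\,b&\text{if }x\in R_i\text{ and }xae_i\in G,\\0&\text{otherwise.}\end{cases}\]
All these maps fix $0$ and commute with the action of $G$. Whenever $t$ is one of these maps and the composites are defined,
\[\bar s\,\langle a,b\rangle=\langle sa,b\rangle,\qquad\langle a,b\rangle\,t=\langle a,bt\rangle.\]
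So they form a category $C$ with objects $1,\dots,r$.

Suppose $i=j$ and $b\ne0$. For $x\in R_i$, the element $xab=(xae_i)b$ lies in $R_i$ exactly when $xae_i$ is a unit of $e_iM_ie_i$. Hence $\langle a,b\rangle=\overline{ab}$. So $C_i$ consists of the maps $\bar s$ and the zero map. It is therefore a quotient of $M_i\times\{0,1\}$. Since $\pv{Sl}\subseteq\pv V$, we get $C\in\ell(\LHV)$.

For $s\in e_iM_ie_i$, the map $\bar s$ sends $e_i$ to $s$ if $s\in G$, and to $0$ otherwise. So $g\mapsto\bar g$ identifies $G$ with $G_{\bar e_i}$, and such an $s$ lies in $G$ if and only if $\bar s\in G_{\bar e_i}$. Consequently, for $N\trianglelefteq G$ and $s,s'\in M_i$,
\begin{equation}\label{pull}
\bar s\equiv_{\bar e_i,N}\overline{s'}\quad\Longrightarrow\quad s\equiv_{e_i,N}s'.
\end{equation}
The arrows $x=\langle e_1,e_i\rangle$ and $y=\langle e_i,e_1\rangle$ satisfy the hypotheses of Lemma~\ref{transfer}(a), with $xy=\bar e_1$ and $yx=\bar e_i$. The resulting isomorphism $\theta$ is the identity of $G$.

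Since $\LHV$ is local, \eqref{chain} gives $C\in\pv{LH}\mal\ell\pv V$. By Proposition~\ref{test} there is $N\trianglelefteq G$ with $N\in\pv H$ and $C/(\bar e_1,N)\in\ell\pv V$. By Lemma~\ref{transfer}, $C_i/(\bar e_i,N)\in\pv V$ for every $i$. By \eqref{pull}, $M_i/(e_i,N)$ divides this monoid, so $N_i\le N$. Thus $R(G)\le N$, and $R(G)\in\pv H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) If $\pv H$ is $\pv V$-Fitting, the subgroups $N\trianglelefteq G$ with $N\in\pv H$ and $G/N\in\pv V$ are closed under products. By \eqref{res} they include all residuals of $G$. So \eqref{R} holds, and Theorem~\ref{criterion}(1) applies.

(2) By Theorem~\ref{criterion}(2), $R(G)\in\pv H$. It therefore suffices to show that $N\le R(G)$ whenever $N\trianglelefteq G$, $N\in\pv H$ and $G/N\in\pv V$.

Let $M$ be obtained by adjoining an identity to the Rees matrix semigroup $N\times G\times\{0,1\}$ with product
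\[(i,g,\lambda)(j,h,\nu)=(i,\ g\,j^{\lambda}h,\ \nu).\]
Define a morphism $M\to(G/N)\times\{0,1\}$ by $(i,g,\lambda)\mapsto(gN,0)$ and $1\mapsto(N,1)$. The target lies in $\pv V$. The preimages of its two idempotents are $\{1\}$ and a completely simple semigroup with maximal subgroup $N$. Hence $M\in\LHV$.

Put $e=(1,1,0)$, and identify $G$ with $G_e$ by $g\mapsto(1,g,0)$. Each $j\in N$ is a product of two idempotents, since
\[(1,j,0)=(1,1,1)(j,1,0).\]
As $M/(e,\rho(M,e))\in\pv V\subseteq\pv{EA}$, the image of $N$ in this quotient is trivial. So $N\le\rho(M,e)\le R(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
A Fitting pseudovariety is $\pv V$-Fitting for every $\pv V$. So (1) implies (2) by Theorem~\ref{B}(1).

The pseudovariety $\pv{Sl}\vee\pv G$ is local by (F1). So is $\pv{ECom}$: if $C\in\ell\pv{ECom}$, then the idempotents of $C^0$ commute, and $C$ divides $C^0$ with an identity adjoined. Hence (2) implies (3) and (4).

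Both pseudovarieties lie between $\pv{Sl}$ and $\pv{EA}$ and contain all groups. So each of (3) and (4) implies (1), by Theorem~\ref{B}(2).
\end{proof}

\noindent\textbf{Example.}
Let $\pv V$ be generated by $\pv{Sl}$ and the group of order $2$. It is local by (F1). The quaternion group is the product of two cyclic normal subgroups of index $2$, so the pseudovariety $\pv{Ab}$ of abelian groups is not $\pv V$-Fitting. Hence $\pv{LAb}\mal\pv V$ is not local.

\section{Consequences}

\begin{cor}
If $\pv V$ is local and $\pv H\cap\pv V=\pv I$, then $\LHV$ is local. In particular, $\pv{DS}\cap\overline{\pv H}$ is local for every pseudovariety of groups $\pv H$.
\end{cor}

\begin{proof}
In the definition of $\pv V$-Fitting, $N_1N_2/N_1$ is a quotient of $N_2\in\pv H$ and a subgroup of $G/N_1\in\pv V$. So it is trivial, and $N_1N_2=N_1\in\pv H$. Now apply Theorem~\ref{B}(1). For the last statement, $\pv{Sl}$ is local, and $\pv{DS}\cap\overline{\pv H}=\pv{LH}\mal\pv{Sl}$ by a theorem of Putcha and Sch\"utzenberger (see \cite{St}).
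\end{proof}

\begin{cor}
If membership in $\pv H$ and in $\pv{gV}$ is decidable, then so is membership in $\pv g(\LHV)$.
\end{cor}

\begin{proof}
If $\pv H=\pv V=\pv I$, there is nothing to prove. Otherwise combine Theorem~\ref{C} with the finite test in Proposition~\ref{test}.
\end{proof}

Our last result does not assume that $\pv V$ is local. It applies, for example, to the pseudovarieties of commutative monoids and of $\mathcal J$-trivial monoids, neither of which is local (see \cite{Survey}).

\begin{cor}\label{DO}
Let $\pv{Sl}\subseteq\pv V\subseteq\pv{DO}$. Then $\LHV$ is local if and only if $\pv H$ is $\pv V$-Fitting.
\end{cor}

\begin{proof}
Put $\pv U=\pv V\cap(\pv{Sl}\vee\pv G)$. It is local by (F1), lies between $\pv{Sl}$ and $\pv{EA}$, and contains the same groups as $\pv V$. By Theorem~\ref{B}, it suffices to prove that $\LHV\subseteq\pv{LH}\mal\pv U$.

Let $M\in\LHV$ and let $e\in M$ be idempotent. Put $N=\rho(M,e)$ and $M'=M/(e,N)\in\pv V$, and let $f$ be the image of $e$ in $M'$. Define $\gamma\colon M'\to G_f\sqcup\{0\}$ by $\gamma(s)=fsf$ if $f\leJ s$, and $\gamma(s)=0$ otherwise.

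By (F3), $\gamma$ is well defined, and $f\leJ st$ if and only if $f\leJ s$ and $f\leJ t$. In that case $fs$ and $tf$ lie in the $\mathcal J$-class of $f$. This class is a rectangular group, so $(fs)(tf)=(fs)f(tf)$. Thus $\gamma$ is a morphism.

Suppose $s,t\in M$ have images in $M'$ with the same value under $\gamma$. If $exsye\in G_e$, its image in $M'$ lies in $G_f$. Since $\gamma$ is a morphism, this image equals the image of $extye$. So $extye\in N\,exsye$. By symmetry, $s\equiv_{e,N}t$. Hence $\gamma$ is injective and $M'\in\pv U$. By Proposition~\ref{test}, $M\in\pv{LH}\mal\pv U$.
\end{proof}

\end{document}
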